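\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\newcommand\bbox{\hfill\rule{4pt}{8pt}\bigbreak}
\def\dd{\hbox{-}}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\par\bigskip\noindent(#1) {\em #2}\par\bigskip\noindent}

\title{A short proof of the near-polynomial bound\\ for $P_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Scott, Seymour and Spirkl proved that if a graph has clique number $\omega\ge 3$ and no induced five-vertex path, then
it can be coloured with at most $\omega^{\log_2(\omega)}$ colours. We give a shorter proof. With one extremal choice and two cases, we find
$\lceil\omega/2\rceil+2$ sets, each with clique number at most $\omega/2$, whose union meets every maximal clique. The bound then follows
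by induction.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and clique number of $G$, and $P_k$ for the path with
$k$ vertices. A graph is {\em $H$-free} if none of its induced subgraphs is a copy of $H$.

Gy\'arf\'as~\cite{gyarfas} and Sumner~\cite{sumner} conjectured that when $H$ is a forest, the chromatic number of an $H$-free graph is bounded in
terms of its clique number. For paths this is a theorem of Gy\'arf\'as~\cite{gyarfasprob}, with an exponential bound. Since $P_4$-free graphs are perfect,
$P_5$ is the first path for which the rate of growth is in question. Esperet, Lemoine, Maffray and Morel~\cite{elmm} showed:

\begin{thm}\label{elmm}
Every $P_5$-free graph with clique number $w\ge 3$ has chromatic number at most $5\cdot 3^{w-3}$.
\end{thm}

The first subexponential bound was found by Scott, Seymour and Spirkl~\cite{sss}, and it is their theorem that we reprove:

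\begin{thm}\label{main}
Every $P_5$-free graph with clique number $w\ge 3$ has chromatic number at most $w^{\log_2(w)}$.
\end{thm}

More is now known when $w$ is large. Nguyen obtained the bound $w^{O(\log w/\log\log w)}$ in~\cite{pairs}, and then a polynomial bound in~\cite{poly}.
Both proofs are much longer than that of~\cite{sss}, and both rely on the Erd\H{o}s--Hajnal theorem for $P_5$~\cite{density7}. Also, Huang, Zhou and
Zhou~\cite{hzz} have proved a bound $w^{c\log_2(w)}$ for $P_6$-free graphs, with $c<109$.

We derive \ref{main} from a statement that does not mention colouring:

\begin{thm}\label{hit}
In every $P_5$-free graph with clique number at most $w$, where $w\ge 2$, there are $\lceil w/2\rceil+2$ sets of vertices, each with clique number at most
$\lfloor w/2\rfloor$, whose union meets every maximal clique.
\end{thm}

Deleting these sets destroys all cliques of size $w$. This gives the recurrence of~\cite{sss}, with its coefficient $w+2$ reduced to $\lceil w/2\rceil+2$.
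As in~\cite{sss}, we use \ref{elmm} for the initial values $w=3,4$. (For $w=3$, the statements \ref{elmm} and \ref{main} are the same.) No other result
is quoted.

The proof in~\cite{sss} has two parts. A lemma colours what remains when a cutset is deleted, by means of a minimal cover argument. Then a six-step analysis of a minimal
counterexample shows that no two large cliques can be separated, and colours the non-neighbours of a vertex using a maximal ``joint''.
Here that analysis is replaced by the choice of a maximal connected set whose non-neighbours include a large clique. The cover argument
is replaced by a single application of the inductive hypothesis, which is available because we meet all {\em maximal} cliques and not only the largest ones.

Several ingredients are borrowed. From~\cite{sss} we take the form of the recurrence, the covering of a set by the non-neighbourhoods of the vertices of a clique,
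and the observation behind step (3) below. Growing a connected set while its non-neighbourhood stays large is in the spirit of Gy\'arf\'as' path
argument~\cite{gyarfasprob}, and Nguyen~\cite{pairs} uses extremal pairs of anticomplete connected sets in a similar way. Maximal cliques of graphs with no long induced path
were studied earlier by Gravier, Ho\`ang and Maffray~\cite{ghm}.

Cliques are nonempty, and ``maximal'' always refers to inclusion. The set of neighbours of a vertex $v$ is $N(v)$. For $A\subseteq V(G)$, we write $G[A]$ for
the subgraph induced on $A$, and $\omega(A)$ for its clique number. We call $A$ {\em connected} if it is nonempty and $G[A]$ is connected, and the
{\em components} of $A$ are its maximal connected subsets.

\section{The main proof}

Two disjoint sets of vertices are {\em complete} to each other if all edges between them are present, and {\em anticomplete} if none are. A vertex outside a set $A$ is
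{\em mixed} on $A$ if it is adjacent to some but not all of the vertices of $A$. The excluded path enters only through the following folklore fact.

\begin{thm}\label{mixed}
If $A,B$ are anticomplete connected sets in a $P_5$-free graph, then no vertex is mixed on both.
\end{thm}
\Proof
If $v$ is mixed on both, then by connectivity there are edges $aa'$ in $A$ and $bb'$ in $B$ such that $v$ is adjacent to $a,b$ and to neither of $a',b'$.
Then $a'\dd a\dd v\dd b\dd b'$ is an induced path, which is impossible. This proves \ref{mixed}.~\bbox

The next result gives \ref{hit} when $m=\lfloor w/2\rfloor$.

\begin{thm}\label{transversal}
Let $m,w$ be integers with $1\le m\le w\le 2m+1$, and let $G$ be a $P_5$-free graph with $\omega(G)\le w$. Then some set $Z\subseteq V(G)$ meets every maximal clique of $G$
and is the union of $w-m+2$ sets (possibly empty), each with clique number at most $m$.
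\end{thm}
\Proof
Call a set of vertices {\em small} if its clique number is at most $m$, and {\em large} otherwise. A union of pairwise anticomplete small sets is small. Also, a set that is complete
to a large set is small, since $w\le 2m+1$.

We fix $m$ and use induction on $w$. If $w=m$ we take $Z=V(G)$, so let $w>m$. We may assume that $G$ is connected, since small sets from different components can be merged.

For $A\subseteq V(G)$, let $R(A)$ be the set of vertices outside $A$ with no neighbour in $A$. If $R(\{v\})$ is small for some vertex $v$, then
$V(G)\setminus N(v)$ is small and meets every maximal clique, and we are done. So we may choose a connected set $A$, maximal such that $R=R(A)$ is large.
Let $B$ be a large component of $R$, and let $X=V(G)\setminus (A\cup R)$. Every vertex in $X$ has a neighbour in $A$, and $X\ne\emptyset$ since $G$ is connected. Let $T$ be the set
of vertices in $X$ that are complete to $A$.

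\step{1}{$R\setminus N(x)$ is small for each $x\in X$. Moreover, $X\setminus T$ is complete to $B$, and so is small.}
The set $A\cup\{x\}$ is connected, and $R(A\cup\{x\})=R\setminus N(x)$, so the first assertion follows from the maximality of $A$. In particular, $x$ has a neighbour in
$B$. If $x\notin T$, then $x$ is mixed on $A$, and hence complete to $B$ by \ref{mixed}. This proves (1).

\step{2}{If $T\ne\emptyset$ then the theorem holds.}
Choose a clique $K\subseteq T$ of size $\min(\omega(T),w-m)$, and let $U$ be the set of vertices in $A\cup R$ that are complete to $K$. Since $A\subseteq U$, the vertices
outside $T\cup U$ are covered by $X\setminus T$ and the sets $R\setminus N(x)$ for $x\in K$. By (1), these are at most $w-m+1$ small sets.

If $|K|=w-m$ then $U$ is small, and we take $Z=V(G)\setminus T$. Otherwise $\omega(T)<w-m\le m+1$, so $T$ is small, and we take $Z=V(G)\setminus U$.
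In both cases $Z$ is the union of $w-m+2$ small sets. Neither $T$ nor $U$ includes a maximal clique of $G$, because $T$ is complete to $A$ and $U$ is complete to $K$.
So $Z$ meets every maximal clique. This proves (2).

\bigskip

We may therefore assume that $T=\emptyset$, so that $X$ is small and complete to $B$. Fix $v\in X$.

\step{3}{If $D$ is a component of $A\setminus N(v)$, then no vertex of $A$ is mixed on $D$, and $\omega(D)\le w-1$.}
Let $y\in A\setminus D$ have a neighbour in $D$. Then $y$ is adjacent to $v$, and has no neighbour in $B$. Thus $y$ is mixed on $B\cup\{v\}$, which is connected and anticomplete
to $D$. By \ref{mixed}, $y$ is complete to $D$. There is at least one such $y$, since $A$ is connected and contains a neighbour of $v$; and so $\omega(D)\le w-1$.
This proves (3).

\bigskip

By (3) and the inductive hypothesis, some set $Z'\subseteq A\setminus N(v)$ meets every maximal clique of $G[A\setminus N(v)]$ and is the union of $w-m+1$ small sets. Put
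$$Z=Z'\cup (R\setminus N(v))\cup X.$$
The set $R\setminus N(v)$ is small and anticomplete to $Z'$, so it can be merged with one of the small sets that make up $Z'$. Hence $Z$ is the union of $w-m+2$ small sets.

Let $M$ be a maximal clique of $G$ that is disjoint from $(R\setminus N(v))\cup X$; we must show that $M$ meets $Z'$. Since $v\notin M$, some vertex of $M$ is nonadjacent to $v$, and
this vertex lies in a component $D$ of $A\setminus N(v)$. As $A$ is anticomplete to $R$, it follows that $M\subseteq A$. By (3), $M\setminus D$ is complete to $D$.
Consequently $M\cap D$ is a maximal clique of $G[D]$, and hence of $G[A\setminus N(v)]$, and so it meets $Z'$. This proves \ref{transversal}.~\bbox

It remains to obtain \ref{main}, stated again here.

\begin{thm}\label{main2}
Every $P_5$-free graph with clique number $w\ge 3$ has chromatic number at most $w^{\log_2(w)}$.
\end{thm}
\Proof
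Let $g(w)$ be the supremum of $\chi(G)$ over all $P_5$-free graphs $G$ with $\omega(G)\le w$; thus $g(1)=1$. In such a graph every clique of size $w$ is maximal, so deleting the sets given by
\ref{hit} leaves clique number at most $w-1$. Therefore
\begin{equation}\tag{$*$}
g(w)\le g(w-1)+(\lceil w/2\rceil+2)\,g(\lfloor w/2\rfloor)\qquad\text{for all } w\ge 2.
\end{equation}
Let $f(x)=x^{\log_2(x)}$, which is increasing for $x\ge 1$. We show by induction that $g(w)\le f(w)$ for $w\ge 3$.
From $(*)$ we have $g(2)\le 4$. Then \ref{elmm} gives $g(3)\le 5<f(3)$ and $g(4)\le 15<f(4)$, and $(*)$ gives $g(5)\le 15+5\cdot 4=35<f(5)$.

Now let $w\ge 6$, so that $\lfloor w/2\rfloor\ge 3$ and $\lceil w/2\rceil+2\le w-1$. Since $\log_2(w)\ge 2$, we have
$$f(w-1)\le (w-1)^{\log_2(w)}\le \frac{(w-1)^2}{w^2}f(w).$$
Also $f(\lfloor w/2\rfloor)\le f(w/2)=2f(w)/w^2$. By $(*)$ and the inductive hypothesis,
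$$g(w)\le \frac{(w-1)^2+2(w-1)}{w^2}f(w)=\frac{w^2-1}{w^2}f(w)<f(w).$$
This proves \ref{main2}.~\bbox

We remark that \ref{elmm} can be avoided entirely when $w\ge 6$. Starting from $g(1)=1$, the recurrence $(*)$ alone bounds $g(6),\ldots,g(11)$ by $84$, $132$, $276$, $444$, $752$, $1104$
respectively. These are less than $f(6),\ldots,f(11)$, and the inductive step above applies from $w=12$ onwards.

\end{document}
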